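\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[plain]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proofclaim}{\noindent{\it Proof of claim.} }{\hfill$\lozenge$\medskip}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bid}{\overleftrightarrow}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\epsilon}{\varepsilon}

\title{On the minimum number of arcs in dicritical digraphs with no large biclique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is $k$-dicritical if it is minimal among the digraphs whose vertices cannot be partitioned into $k-1$ acyclic sets. Havet, Picasarri-Arrieta, and Rambaud constructed $k$-dicritical oriented graphs with $n$ vertices and at most $(2k-\frac72)n$ arcs. We prove that every $k$-dicritical oriented graph has at least $(2k-C)n$ arcs, where $C$ is an absolute constant. This determines the minimum density up to an additive term independent of $k$. More generally, a $k$-dicritical digraph with no bidirected $K_r$ has at least $(2k-r^{O(1)})n$ arcs.

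We also treat the other end of the range. For $s\geq 3$ fixed and $k$ large, a $k$-dicritical digraph whose bidirected cliques have at most $k-s$ vertices has more than $(k-1+\frac s3)n$ arcs. The case $s=3$ proves, for all large $k$, the directed version of Postle's conjecture proposed by Havet, Picasarri-Arrieta, and Rambaud.
\end{abstract}

\section{Introduction}

A graph is {\bf $k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colourable. Kostochka and Yancey~\cite{KY} showed that, for fixed $k\geq 4$, the sparsest $k$-critical graphs of order $n$ have $\frac12(k-\frac2{k-1}+o(1))n$ edges. Forbidding cliques forces more edges. For fixed $r$, Kostochka and Stiebitz~\cite{KS00} proved that $K_r$-free $k$-critical graphs have at least $(k-o(k))n$ edges. Postle~\cite{Pos} conjectured that forbidding $K_{k-2}$ already improves the coefficient of $n$, and Gould, Larsen, and Postle~\cite{GLP} proved this for $k\geq 33$. Kelly and Postle~\cite{KeP} studied the range in between.

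\medskip

For a digraph $D$, we write $n(D)$ and $m(D)$ for its numbers of vertices and arcs, and $D\langle X\rangle$ for the subdigraph induced by $X$. A {\bf $k$-dicolouring} is a colouring of $V(D)$ with $k$ colours in which every colour class is acyclic. The least possible $k$ is the {\bf dichromatic number} $\dic(D)$. We call $D$ {\bf $k$-dicritical} if $\dic(D)=k$ and deleting any vertex or arc lowers $\dic$. A {\bf digon} consists of two opposite arcs, and a {\bf biclique} is a set of vertices pairwise joined by digons. A digraph is {\bf $\bid{K_r}$-free} if it has no biclique of size $r$. The $\bid{K_2}$-free digraphs are the {\bf oriented graphs}.

Let $d_k(n)$ and $o_k(n)$ be the least number of arcs of a $k$-dicritical digraph and of a $k$-dicritical oriented graph of order $n$. All in- and out-degrees of a $k$-dicritical digraph are at least $k-1$, so $d_k(n)\geq (k-1)n$. Replacing the edges of a $k$-critical graph by digons gives $d_k(n)\leq (k-\frac2{k-1}+o(1))n$ for fixed $k\geq4$.

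\begin{conjecture}[Kostochka and Stiebitz~\cite{KS20}]\label{conj:KS}
For each $k\geq 3$, the ratio $o_k(n)/d_k(n)$ is bounded away from $1$ when $n$ is large.
\end{conjecture}

Aboulker, Bellitto, Havet, and Rambaud~\cite{ABHR} proved the case $k=3$. They also showed that $o_k(n)<(2k-3)n$ for all $k\geq 3$ and large $n$. Havet, Picasarri-Arrieta, and Rambaud~\cite{HPR} proved the case $k=4$, and showed that $o_k(n)\leq(2k-\frac72)n$ for infinitely many $n$. For large $k$, the best published lower bound we know on $o_k(n)$ is that of Aboulker and Vermande~\cite{AV} on $d_k(n)$, in which the coefficient of $n$ is $k-\frac12-\frac1{k-1}$. The following directed version of Postle's conjecture was posed in~\cite{HPR} and proved there for $k=4$.

\begin{conjecture}[Havet, Picasarri-Arrieta, and Rambaud~\cite{HPR}]\label{conj:HPR}
For each $k\geq 4$ there is $\epsilon_k>0$ such that all $\bid{K_{k-2}}$-free $k$-dicritical digraphs $D$ satisfy
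$m(D)\geq(k-\frac2{k-1}+\epsilon_k)n(D)-\frac{k(k-3)}{k-1}$.
\end{conjecture}

Our first result shows that the known constructions are optimal up to an additive constant in the density.

\begin{theorem}\label{thm:small}
There is an absolute constant $c_0$ such that, for all $k,r\geq2$, every $\bid{K_r}$-free $k$-dicritical digraph $D$ satisfies
\[ m(D)\geq (2k-r^{c_0})\,n(D). \]
\end{theorem}

\begin{corollary}
There is an absolute constant $C$ such that, for every $k\geq3$ and all large $n$,
\[(2k-C)n\leq o_k(n)<(2k-3)n.\]
In particular $o_k(n)=(2-O(1/k))\,d_k(n)$ when $n$ is large in terms of $k$.
\end{corollary}

Our second result concerns digraphs that may contain very large bicliques.

\begin{theorem}\label{thm:large}
For every integer $s\geq3$ there is $k_0$ such that the following holds for $k\geq k_0$. If $D$ is $k$-dicritical and all its bicliques have at most $k-s$ vertices, then
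\[ m(D)>\Big(k-1+\frac s3\Big)n(D). \]
\end{theorem}

For $s=3$ this reads $m(D)>k\,n(D)$, which gives the following.

\begin{corollary}
Conjecture~\ref{conj:HPR} holds for all sufficiently large $k$, with $\epsilon_k=\frac2{k-1}$.
\end{corollary}

For the same $k$, and $n$ large in terms of $k$, it follows that these digraphs have at least $(1+\beta_k)d_k(n)$ arcs for some $\beta_k>0$, as predicted by~\cite[Conjecture~5]{HPR}. Our constants are very large, and we obtain nothing new for small $k$.

\medskip

We deduce Theorem~\ref{thm:small} from a statement on lists. A {\bf signed colour} is a pair $(c,+)$ or $(c,-)$, where $c$ is a colour. Let $L$ assign a finite set of signed colours to each vertex of $D$. An {\bf $L$-dicolouring} gives each vertex $v$ an element of $L(v)$ so that, for each colour $c$, the vertices receiving $(c,+)$ or $(c,-)$ form an acyclic set, and no arc goes from a vertex receiving $(c,+)$ to one receiving $(c,-)$.

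\begin{theorem}\label{thm:list}
For every $r\geq2$ there is an integer $C=r^{O(1)}$ with the following property. Let $D$ be $\bid{K_r}$-free, and let $L$ be an assignment of signed lists such that
\[ \sum_{v\in X}(|L(v)|-C)>m(D\langle X\rangle)\qquad\text{for every non-empty }X\subseteq V(D). \]
Then $D$ is $L$-dicolourable.
\end{theorem}

Let $\operatorname{mad}(D)$ be the maximum of $2m(H)/n(H)$ over the subdigraphs $H$ of $D$. Allowing both signs for each colour of an ordinary list yields the next corollary.

\begin{corollary}\label{cor:mad}
Every $\bid{K_r}$-free digraph $D$ can be dicoloured from any lists of size at least $\frac14\operatorname{mad}(D)+r^{O(1)}$.
\end{corollary}

Here is an outline of the proofs. The factor $2$ comes from the signs: $k-1$ colours provide $2(k-1)$ signed colours, and an arc to a coloured vertex rules out only one of them. We first prove Theorem~\ref{thm:list} when each list has size at least a fixed fraction of the degree. This uses the counting method of Rosenfeld~\cite{Ros}, as applied to sparse graphs by Hurley and Pirot~\cite{HP} and Martinsson~\cite{Mar}, and a Ramsey argument inside a neighbourhood in the spirit of Shearer~\cite{She} and Molloy~\cite{Mol}; see also~\cite{BKNP}. Those undirected results do not apply directly, since an oriented graph may contain large tournaments. For oriented graphs of maximum degree $\Delta$, the best published bound we know is $\dic\leq\Delta/3+2$~\cite{KP}, which is too weak for our purpose.

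The idea of precolouring part of a critical graph and list-colouring the rest comes from~\cite{KS00}. To lose only a constant per vertex, we give the vertices heights, by a discrete analogue of Bradley--Terry weights, and colour the layers from top to bottom. Each layer is coloured so that lower vertices lose fewer signed colours than a greedy count predicts.

For Theorem~\ref{thm:large}, we show that a counterexample is almost covered by bicliques of size close to $k$. This follows the sparse--dense method of Reed~\cite{Reed} and Molloy and Reed~\cite{MR}, used for digraphs in~\cite{HM,KP}. A charging process then either certifies that there are many arcs, or stops at a set that can be coloured last.

\medskip

Section~\ref{sec:signed} develops signed dicolourings. Theorems~\ref{thm:list} and~\ref{thm:small} are proved in Section~\ref{sec:small}, and Theorem~\ref{thm:large} in Section~\ref{sec:large}. Section~\ref{sec:upper} compares our bounds with constructions.

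\section{Signed dicolourings and their properties}\label{sec:signed}

The degree $d(v)$ is the number of arcs incident to $v$. For disjoint sets $X,Y$, we write $a(X,Y)$ for the number of arcs between them, in either direction.

We use two standard tools. McDiarmid's inequality~\cite{McD} states that if $X$ is a function of independent variables, and the $i$-th variable affects $X$ by at most $c_i$, then $\PP(X\leq\EE X-t)\leq\exp(-2t^2/\sum c_i^2)$. The next lemma is the general Lov\'asz Local Lemma~\cite[Lemma~5.1.1]{AS} combined with the inequality $\prod(1-x_E)\geq1-\sum x_E$.

\begin{lemma}\label{lem:lll}
Consider finitely many events $E$, each determined by $|E|$ variables from an independent family. Let $x_E,y\in[0,1)$. Suppose that, for each variable, the $x_E$ of the events using it sum to at most $y$, and that $\PP(E)\leq x_E(1-y)^{|E|}$ for all $E$. Then with positive probability no event occurs.
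\end{lemma}

A vertex with colour $c$, of either sign, {\bf forbids} $(c,-)$ at its out-neighbours and $(c,+)$ at its in-neighbours. So each arc forbids one signed colour.

\begin{lemma}\label{lem:extend}
Fix an $L$-dicolouring of $D\langle X\rangle$. Obtain lists $L'$ on $D-X$ by deleting from $L$ the forbidden signed colours. Then every $L'$-dicolouring of $D-X$ completes it to an $L$-dicolouring of $D$.
\end{lemma}
\begin{proof}
Split the vertices of colour $c$ into four parts, in this order: sign $-$ outside $X$, sign $-$ in $X$, sign $+$ in $X$, sign $+$ outside $X$. Each part is acyclic, and all arcs between different parts go forward.
\end{proof}

\begin{proposition}\label{prop:ratio}
For all integers $\kappa\geq1$ and $r\geq2$ there is an integer $C_0=r^{O_\kappa(1)}$ with the following property. If $D$ is $\bid{K_r}$-free and $|L(v)|\geq\max(d(v)/\kappa,C_0)$ for all $v$, then $D$ is $L$-dicolourable.
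\end{proposition}

\begin{proof}
Set $t=16\kappa$, $M=2t$, $\lambda=M^{-M-2}$ and $R=(r+2M)^{2M}$. Any $R$ vertices of $D$ contain an acyclic set of size $M$. Indeed, order them, and classify each pair as being a digon, having no backward arc, or having only a backward arc. The Erd\H{o}s--Szekeres bound for three colours gives $r$ vertices whose pairs are all of the first kind, which is impossible, or $M$ vertices whose pairs are all of the second or all of the third kind.

Let $h$ be the least integer with $M^h\geq16M(32R/\lambda)^M$, and set
\[ H=4M^h,\qquad B=(8HR/\lambda)^M,\qquad \delta=\frac1{8B},\qquad C_0=\frac{12M^2}{\delta}. \]
For fixed $\kappa$, the number $C_0$ is bounded by a power of $r$.

A {\bf cell} of depth $j\geq0$ is an interval $I=[iM^{-j},(i+1)M^{-j})\subseteq[-1,1)$ with $i\in\mathbb Z$. Its weight is $w(I)=\lambda^j$. Its sign is $-$ if $I\subseteq[-1,0)$ and $+$ otherwise. It is the union of $M$ cells of depth $j+1$, its {\bf children}. The cells of a given sign have total weight at most $2$, and those among them of depth more than $h$ have total weight at most $2(M\lambda)^{h+1}$. At most $H$ cells have depth at most $h$.

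A {\bf state} of $v$ is a pair $(c,I)$ such that $c$ with the sign of $I$ belongs to $L(v)$; its weight is $w(I)$. A {\bf configuration} on $S\subseteq V(D)$ gives a state to each vertex of $S$ so that, for every arc $xy$ whose ends have the same colour, the cell of $x$ lies entirely to the left of the cell of $y$. Its weight is the product of the weights of its states. Let $Z(S)$ be the total weight of the configurations on $S$, with $Z(\emptyset)=1$. A configuration on $V(D)$ yields an $L$-dicolouring. It thus suffices to prove, by induction on $|S|$, that
\begin{equation}\label{eq:count}
Z(S)\geq\delta|L(v)|\,Z(S\setminus\{v\})\qquad\text{for all }v\in S.
\end{equation}

Let $S'=S\setminus\{v\}$, and let $N$ be the set of neighbours of $v$ in $S'$. By induction $Z(S')>0$. Choose a configuration $\sigma$ on $S'$ with probability proportional to its weight.

For any configuration $\sigma$ and vertex $u$, let $A_\sigma(u)$ be the total weight of the states of $u$ compatible with the states that $\sigma$ gives to the other vertices. The states of $u$ of a given colour weigh at most $4$ in total. Hence, if $\rho$ is obtained from $\sigma$ by forgetting at most $M$ vertices, then
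\begin{equation}\label{eq:lip}
A_\rho(u)-4M\leq A_\sigma(u)\leq A_\rho(u).
\end{equation}
Call $u\in N$ {\bf bad} if $A_\sigma(u)<12M$ or if its cell has depth more than $h$. Summing over the restrictions of $\sigma$ to $S'\setminus\{u\}$, and using the induction hypothesis, we get
\begin{equation}\label{eq:bad}
\PP(u\text{ is bad})\leq\frac{12M+2|L(u)|(M\lambda)^{h+1}}{\delta|L(u)|}
\leq\frac1M+16\Big(\frac{32R}{\lambda}\Big)^MM^{-h}\leq\frac1t.
\end{equation}
For a colour $c$, let $\Omega_c$ be the event that $c$ does not appear on $N$. Say that $c$ is {\bf tame} if it appears on at least one and at most $t$ vertices of $N$, none of which is bad.

\begin{claim}\label{cl:tame}
$\PP(c\text{ is tame})\leq B\,\PP(\Omega_c)+\frac14$.
\end{claim}
\begin{proofclaim}
Let $\sigma\in\Omega_c$. A {\bf patch} of $\sigma$ consists of a non-empty set $Y\subseteq N$ of vertices with $A_\sigma(u)\geq8M$, and states $(c,I_u)$ for $u\in Y$, such that substituting these states into $\sigma$ gives a configuration. Its {\bf activity} is $\prod_{u\in Y}w(I_u)/A_\sigma(u)$. Let $F_1(\sigma)$ be the total activity of the patches with $|Y|\leq t$ and all cells of depth at most $h$. Let $F_2(\sigma)$ be the total activity of the patches with $|Y|=M$. We first show that
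\begin{equation}\label{eq:switch}
\PP(c\text{ is tame})\leq2^t\,\EE[F_1\mathbf 1_{\Omega_c}]
\qquad\text{and}\qquad
\EE[F_2\mathbf 1_{\Omega_c}]\leq2^M.
\end{equation}

Let $\sigma'$ be a configuration on $S'$, let $Y$ be the set of vertices of $N$ with colour $c$, and let $\rho$ be the restriction of $\sigma'$ to $S'\setminus Y$. Suppose that $c$ is tame in $\sigma'$. Extend $\rho$ to $Y$ one vertex at a time, using distinct colours other than $c$. The states available to $u$ weigh at least $A_\rho(u)-4M\geq A_\rho(u)/2$. By~\eqref{eq:lip}, each resulting $\sigma\in\Omega_c$ satisfies $8M\leq A_\sigma(u)\leq A_\rho(u)$ on $Y$. So $\sigma'$ arises from $\sigma$ by a patch counted in $F_1(\sigma)$. Summing over these $\sigma$ the weight of $\sigma$ times the activity of this patch, we get at least $2^{-t}$ times the weight of $\sigma'$. This proves the first inequality.

Suppose instead that $|Y|=M$. If $\sigma'$ arises from some $\sigma\in\Omega_c$ by a patch, then this patch is on $Y$, and $\sigma$ extends $\rho$. Moreover $A_\rho(u)\geq A_\sigma(u)\geq 8M$ on $Y$, so $A_\sigma(u)\geq A_\rho(u)/2$ by~\eqref{eq:lip}. The assignments of states to $Y$ that extend $\rho$ weigh at most $\prod_{u\in Y}A_\rho(u)$ in total. Hence the same sum is at most $2^M$ times the weight of $\sigma'$. This proves the second inequality.

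By~\eqref{eq:switch}, it remains to show that every $\sigma\in\Omega_c$ satisfies
\begin{equation}\label{eq:ramsey}
2^tF_1(\sigma)\leq B+2^{-M-2}F_2(\sigma).
\end{equation}
Let $\Lambda$ be the total activity of the one-vertex patches of depth at most $h$. The restriction of a patch to one vertex is a patch, so $F_1\leq\sum_{j=1}^t\L^j/j!\leq2\max(1,\Lambda)^t$. If $\Lambda<(4HR/\lambda)^2$, this gives $2^tF_1\leq B$.

Assume now that $\Lambda\geq(4HR/\lambda)^2$. For some cell $I$, the one-vertex patches with cell $I$ have total activity $\Lambda_I\geq\Lambda/H\geq R^2$. Let $U$ be the set of their vertices and let $z_u\leq1$ be their activities. Sample $R$ vertices of $U$ independently, choosing $u$ with probability $z_u/\Lambda_I$. With probability at least $\frac12$ they are distinct, and then $M$ of them form an acyclic set. The union bound gives
\[ \sum_{Y}\ \prod_{u\in Y}z_u\geq\frac12\Big(\frac{\Lambda_I}R\Big)^M, \]
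where $Y$ ranges over the acyclic subsets of $U$ of size $M$. Each such $Y$ carries a patch of activity $\lambda^M\prod_{u\in Y}z_u$: give its vertices the children of $I$, from left to right along an acyclic ordering. Thus
\[ F_2\geq\frac12\Big(\frac{\lambda\Lambda}{HR}\Big)^{2t}\geq\frac12(16\Lambda)^t\geq2^{M+2}\cdot2^{t+1}\Lambda^t, \]
because $t\geq4$. This proves~\eqref{eq:ramsey}.
\end{proofclaim}

Let $\Gamma$ be the set of colours occurring in $L(v)$. Then $|\Gamma|\geq|L(v)|/2$, and so $|N|\leq2\kappa|\Gamma|=t|\Gamma|/8$. At most $|\Gamma|/8$ colours appear more than $t$ times on $N$. By~\eqref{eq:bad}, the expected number of bad vertices is at most $|\Gamma|/8$. Therefore
$\sum_{c\in\Gamma}(\PP(\Omega_c)+\PP(c\text{ is tame}))\geq\frac34|\Gamma|$, and Claim~\ref{cl:tame} gives $(B+1)\sum_{c\in\Gamma}\PP(\Omega_c)\geq|\Gamma|/2$. Every colour of $\Gamma$ missing from $N$ contributes at least $1$ to $A_\sigma(v)$. Hence
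\[ \frac{Z(S)}{Z(S')}=\EE A_\sigma(v)\geq\frac{|L(v)|}{4(B+1)}\geq\delta|L(v)|, \]
which is~\eqref{eq:count}.
\end{proof}

\section{Proof of Theorems~\ref{thm:list} and~\ref{thm:small}}\label{sec:small}

Let $C_0$ be given by Proposition~\ref{prop:ratio} for $\kappa=2400$, and set $C=\max(12C_0,600)$. Let $D$ and $L$ be as in Theorem~\ref{thm:list}. Set $\theta=\frac1{100}$, and define $g:\mathbb Z\to(0,1)$ by
\[ g(j)=1-\theta^j\quad\text{if }j\geq1,\qquad\qquad g(j)=\theta^{1-j}\quad\text{if }j\leq0. \]

\begin{claim}\label{cl:height}
There is a function $h:V(D)\to\{0,1,2,\dots\}$ such that, for all $v$,
\[ |L(v)|\geq C+\sum_{u\neq v} a(u,v)\,g(h(u)-h(v)). \]
\end{claim}
\begin{proofclaim}
Set $\psi(x,y)=\theta^{1+|x-y|}/(1-\theta)-\min(x,y)$. This function is symmetric, and $\psi(x,y+1)-\psi(x,y)=-g(x-y)$ for all integers $x,y$. Consider
\[ \Psi(h)=\sum_v(|L(v)|-C)h(v)+\sum_{uv\in A(D)}\psi(h(u),h(v)). \]
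With $X_i=\{v\mid h(v)\geq i\}$, the hypothesis of the theorem gives
\[ \Psi(h)\geq\sum_{i\geq1}\Big(\sum_{v\in X_i}(|L(v)|-C)-m(D\langle X_i\rangle)\Big)\geq\max h. \]
So $\Psi$ attains its minimum at some $h$. Increasing $h(v)$ by $1$ does not decrease $\Psi$, and this is the required inequality.
\end{proofclaim}

Let $V_i=\{v\mid h(v)\leq i\}$. For $v\in V_i$, set $s_i(v)=\sum_{u\in V_i\setminus\{v\}}a(u,v)g(h(u)-h(v))$. An assignment $L$ of signed lists to $V_i$ is {\bf $i$-good} if every $v\in V_i$ satisfies
\[ |L(v)|\geq\Big(1-\frac{\theta^j}2\Big)s_i(v)+(1-2^{-j-1})C,\qquad\text{where }j=i-h(v). \]
The initial lists are $i$-good for $i=\max h$. By Lemma~\ref{lem:extend} and induction on $i$, it is enough to prove the following statement.

\begin{quote}
If $L$ is $i$-good and $X=V_i\setminus V_{i-1}$, then $D\langle X\rangle$ has an $L$-dicolouring for which the lists left on $V_{i-1}$ are $(i-1)$-good.
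\end{quote}

Consider $v\in V_{i-1}$. Write $j=i-h(v)\geq1$, $s=s_{i-1}(v)$ and $a_v=a(v,X)$, so that $s_i(v)=s+(1-\theta^j)a_v$. The vertex $v$ needs to keep $\ell_v=(1-\theta^{j-1}/2)s+(1-2^{-j})C$ signed colours, and it loses at most $a_v$. Since $L$ is $i$-good,
\[ 2(|L(v)|-a_v-\ell_v)\geq\theta^{j-1}(1-\theta)s+2^{-j}C-3\theta^ja_v. \]
Call $v$ {\bf endangered} if the right-hand side is negative. The other vertices need no attention. An endangered vertex has $s<a_v/33$ and $C<3\cdot50^{-j}a_v$. As $C\geq600$, it satisfies
\begin{equation}\label{eq:danger}
\ell_v\leq\frac{a_v}{10},\qquad a_v\geq10^4,\qquad a_v^{-2}\leq\theta^{j+1}=g(-j).
\end{equation}
It also has $|L(v)|\geq(1-\frac32\theta)a_v$. Fix $L_0(v)\subseteq L(v)$ with $0.985a_v\leq|L_0(v)|\leq a_v$.

For $u\in X$, the {\bf load} of a colour $c$ at $u$ is the sum of $a_v^{-3}$ over the endangered neighbours $v$ of $u$ such that $c$ occurs in $L_0(v)$ with some sign.

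\begin{claim}\label{cl:two}
We can give each $u\in X$ two elements of $L(u)$, with distinct colours of load at most $8$ at $u$, so that choosing either one at each vertex always yields an $L$-dicolouring of $D\langle X\rangle$.
\end{claim}
\begin{proofclaim}
Let $u\in X$, and let $d_X(u)$ be its degree in $D\langle X\rangle$. We have $|L(u)|\geq(s_i(u)+C)/2$. An endangered neighbour $v$ contributes to the load of at most $2a_v$ elements of $L(u)$. By~\eqref{eq:danger}, the loads of the elements of $L(u)$ therefore sum to at most $2\sum_va_v^{-2}\leq2s_i(u)\leq4|L(u)|$. So at least half of these elements have load at most $8$. Since $s_i(u)\geq\theta d_X(u)$, there are at least $(\theta d_X(u)+C)/4$ of them.

Split them into two lists with no colour in common, each containing at least a third of them. Each list has size at least $d_X(u)/1200+C_0$. Now replace every $u\in X$ by two non-adjacent copies, one for each list, and every arc of $D\langle X\rangle$ by the four corresponding arcs. The new digraph is $\bid{K_r}$-free, and the copies of $u$ have degree $2d_X(u)$. Proposition~\ref{prop:ratio} provides a dicolouring of it from these lists, as required.
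\end{proofclaim}

Choose one of the two options at each $u\in X$, uniformly and independently. For $v$ endangered, let $E_v$ be the event that fewer than $a_v/10$ elements of $L_0(v)$ remain unforbidden.

For $o\in L_0(v)$, let $n_o$ be the number of vertices of $X$ having an option that forbids $o$ at $v$. Then $\sum_on_o\leq2a_v$, and $o$ survives with probability $2^{-n_o}\geq(3-n_o)/4$. So the expected number of survivors is at least $(3|L_0(v)|-2a_v)/4\geq0.23a_v$. The choice at $u$ affects this number by at most $a(u,v)\leq 2$, and $\sum_{u\in X}a(u,v)^2\leq2a_v$. McDiarmid's inequality, with deviation $a_v/8$, gives $\PP(E_v)\leq e^{-a_v/64}$.

The event $E_v$ is determined by the choices at those neighbours of $v$ having an option whose colour occurs in $L_0(v)$. There are at most $a_v$ of them. Set $x_{E_v}=2^{-12}a_v^{-3}$. By the bound on the loads, the $x_{E_v}$ of the events using a given $u$ sum to at most $16\cdot2^{-12}=2^{-8}$. Since $a_v\geq10^4$,
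\[ e^{-a_v/64}\leq2^{-12}a_v^{-3}e^{-a_v/128}\leq x_{E_v}(1-2^{-8})^{a_v}. \]
By Lemma~\ref{lem:lll}, some outcome avoids all the events $E_v$. By~\eqref{eq:danger}, the remaining lists are then $(i-1)$-good. This proves Theorem~\ref{thm:list}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $q=k-1$. We show that $m(D)\geq(2q-C)n(D)$. Suppose not, and let $X$ be a maximal set, possibly empty, with $m(D\langle X\rangle)\geq(2q-C)|X|$. Then $X\neq V(D)$, so $D\langle X\rangle$ has a $q$-dicolouring. Give all its vertices the sign $-$.

For $v\notin X$, let $L(v)$ consist of those of the $2q$ signed colours that are not forbidden at $v$. Thus $|L(v)|\geq2q-a(v,X)$. For every non-empty $Y\subseteq V(D)\setminus X$, the maximality of $X$ gives
\[ m(D\langle Y\rangle)<(2q-C)|Y|-a(Y,X)\leq\sum_{v\in Y}(|L(v)|-C). \]
By Theorem~\ref{thm:list} and Lemma~\ref{lem:extend}, $D$ is $q$-dicolourable, a contradiction.
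\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

In this section $D$ is a $k$-dicritical digraph on $n$ vertices, $V=V(D)$ and $q=k-1$. The {\bf excess} of a vertex is $\ex(v)=d(v)-2q\geq0$. Its in- and out-degrees lie between $q$ and $q+\ex(v)$. A pair of distinct vertices is {\bf loose} if it is not joined by a digon. We start with three lemmas. The contraction in the first one is also used in~\cite{AV}.

\begin{lemma}\label{lem:delete}
Let a non-empty set $Y\subseteq V$ be partitioned into acyclic sets, called classes. Obtain $D^*$ by contracting each class to a vertex, deleting loops and merging parallel arcs. Then the classes cannot all be deleted from $D^*$ one by one so that each has degree less than $2q$ when it is deleted.
\end{lemma}
\begin{proof}
Otherwise, take a $q$-dicolouring of $D-Y$ and put the classes back in reverse order. Each has fewer than $q$ in-neighbours or fewer than $q$ out-neighbours, so it can be coloured. This gives a $q$-dicolouring of $D^*$, and hence a colouring of $D$. A monochromatic directed cycle of $D$ is not contained in a class, so it would give a monochromatic closed walk in $D^*$. Thus $D$ is $q$-dicolourable, a contradiction.
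\end{proof}

\begin{lemma}\label{lem:resource}
Finitely many agents make independent random choices, and each choice uses some resources from a finite set. Let $\pi(K,R)$ be the probability that agent $K$ uses resource $R$. Let $m_R\geq\sum_K\pi(K,R)$, and let $j_R\geq2$ be an integer. Suppose that, for every $K$,
\[ \sum_R\pi(K,R)\frac{(2m_R)^{j_R-1}}{(j_R-1)!}\leq\frac14. \]
Then, for some outcome, every $R$ is used by fewer than $j_R$ agents.
\end{lemma}
\begin{proof}
For each $R$ and each set of $j_R$ agents, let $E$ be the event that they all use $R$. Apply Lemma~\ref{lem:lll} with $x_E=2^{j_R}\PP(E)$ and $y=\frac12$.
\end{proof}

\begin{lemma}\label{lem:cover}
For all $s,\eta>0$ there is an integer $T$ such that the following holds for large $k$. If $\sum_v\ex(v)\leq sn$, then $D$ has disjoint bicliques that cover at least $(1-\eta)n$ vertices, each having size at least $(1-\eta)k$ and containing only vertices of excess at most $T$.
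\end{lemma}

\begin{proof}
Choose successively $\alpha$, $\beta$, $1/T$ and $1/k$ sufficiently small. Let $W$ be the set of vertices of excess at most $T$. Then $|V\setminus W|\leq sn/T$, and at most $2qsn/T+sn\leq\beta kn$ arcs meet $V\setminus W$.

Let $Y\subseteq W$. A vertex of $Y$ is {\bf inner} if it has at most $q/3$ neighbours outside $Y$. A vertex $v\in Y$ is a {\bf seed} of $Y$ if $N^+(v)$ contains at least $\alpha k^2/2$ loose pairs of inner vertices. Define $\operatorname{cl}(Y)$ by starting from the seeds and repeatedly adding a vertex of $Y$ that has at least $\beta k$ neighbours among the vertices already taken.

\begin{claim}\label{cl:closure}
If $Y\neq\emptyset$, then $\operatorname{cl}(Y)\neq Y$.
\end{claim}
\begin{proofclaim}
Suppose that $\operatorname{cl}(Y)=Y$, and order $Y$ as its vertices were taken. Fix a $q$-dicolouring of $D-Y$. A colour is {\bf available} at $u\in Y$ if no neighbour of $u$ outside $Y$ has it. Let $\rho=\alpha/1000$. Independently, each vertex of $Y$ draws a uniformly random colour with probability $\rho$, and draws nothing otherwise. A vertex keeps its colour $c$ if $c$ is available at it, and its connected component among the vertices that drew $c$ is a single vertex or a single arc. The kept colours extend the dicolouring of $D-Y$.

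Let $v$ be a seed. Call $(\{x,y\},c)$ {\bf good} if $\{x,y\}\subseteq N^+(v)$ is a loose pair of inner vertices and $c$ is available at both. There are at least $\alpha k^2q/6$ good choices. Let $A_v$ count the colours $c$ drawn by both $x$ and $y$ for some good $(\{x,y\},c)$. Considering the events that $x$ and $y$ are the only vertices of $N^+(v)$ drawing $c$, we get $\EE A_v\geq\alpha\rho^2k/7$. By McDiarmid's inequality, $A_v\geq\alpha\rho^2k/10$ with probability $1-e^{-\Omega(k)}$.

Let $B_v$ count the colours $c$ that are drawn by $x$, $y$ and a third vertex $z$ adjacent to $x$ or $y$, for some good $(\{x,y\},c)$. The probabilities of all such witnesses $(\{x,y\},z,c)$ sum to at most $3\rho^3k$. Witnesses of distinct colours that occur together are vertex-disjoint. Hence $\PP(B_v\geq j)\leq(3\rho^3k)^j/j!\leq2^{-j}$ for $j=\lceil20\rho^3k\rceil$. So with probability $1-e^{-\Omega(k)}$ we have $A_v-B_v>T$. In that case more than $T$ colours are kept twice in $N^+(v)$.

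If $v\in Y$ is not a seed, then with probability $1-e^{-\Omega(k)}$ more than $T$ of its earlier neighbours draw nothing.

Each of these events involves only vertices within distance $2$ of $v$ in the underlying graph of $D\langle Y\rangle$. By Lemma~\ref{lem:lll} with $x_E=k^{-5}$ and $y=k^{-2}$, they can all be made to hold. Now colour the uncoloured vertices of $Y$ in reverse order. A seed sees fewer than $q$ colours on its out-neighbours, and any other vertex has fewer than $2q$ arcs to coloured vertices. We obtain a $q$-dicolouring of $D$, a contradiction.
\end{proofclaim}

Set $Y_0=W$ and $Y_{i+1}=\operatorname{cl}(Y_i)$. By Claim~\ref{cl:closure}, the layers $Y_i\setminus Y_{i+1}$ partition $W$. Call an arc {\bf crossing} unless its ends lie in the same layer. A vertex of $Y_i\setminus Y_{i+1}$ has fewer than $\beta k$ neighbours in $Y_{i+1}$, so at most $3\beta kn$ arcs are crossing. Hence at most $20\beta n$ vertices of $W$ meet more than $q/3$ crossing arcs. Call an arc {\bf spoilt} if it is crossing or enters one of these vertices. At most $25\beta kn$ arcs are spoilt.

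Call $v\in W$ {\bf dense} if at most $\alpha k/4$ spoilt arcs leave it. All but $\alpha n$ vertices of $D$ are dense. Let $v\in Y_i\setminus Y_{i+1}$ be dense. If $vu$ is not spoilt, then $u$ is an inner vertex of $Y_i$. As $v$ is not a seed of $Y_i$, the set $N^+(v)$ contains at most $\alpha k^2$ loose pairs. Let $Q$ be the set of vertices of $N^+(v)\cap W$ lying in at most $\sqrt\alpha k$ of these pairs. Then $|Q|\geq(1-3\sqrt\alpha)k$.

Suppose that $Q$ contains $2T+2$ disjoint loose pairs. Each pair is completely joined by digons to all but $2\sqrt\alpha k$ vertices of $Q$. By averaging, at least $(1-8\sqrt\alpha)k$ unpaired vertices of $Q$ are completely joined by digons to $T+1$ pairs. Contract the pairs. These unpaired vertices now have degree less than $2q$, so delete them. Every other vertex of $Q$ is then incident to at most $19\sqrt\alpha k$ remaining arcs, so the remaining classes can be deleted too. This contradicts Lemma~\ref{lem:delete} with $Y=Q$. Hence $Q$ contains a biclique $Q_v$ of size at least $|Q|-4T-4\geq(1-4\sqrt\alpha)k$.

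Take a maximal family of disjoint bicliques in $W$ of size at least $(1-4\sqrt\alpha)k$, and let $U$ be their union. Each $Q_v$ meets some member $K$. A common vertex has out-degree at most $q+T$, so $|Q_v\cap K|\geq(1-9\sqrt\alpha)k$. Counting the arcs with head in $U$ gives $(q+T)|U|\geq(1-\alpha)(1-9\sqrt\alpha)kn$, and so $|U|\geq(1-\eta)n$.
\end{proof}

We now prove Theorem~\ref{thm:large}. Let $D$ be a counterexample with $k$ large, so that $\sum_v\ex(v)\leq\frac{2s}3n$. Set
\[ p=\frac{s+1}{3s+1},\qquad\tau=\frac{2s}3+\frac15. \]
Since $s\geq3$, we have $\frac13<p\leq\frac25$ and $2ps\geq\tau+\frac15$. The other constants are chosen in the following order, with $1/\epsilon$ and $1/\xi$ integers.
\begin{itemize}
\item Take $\epsilon$ small in terms of $s$. Set $\gamma=\epsilon^4$, $T_0=\epsilon^{-2}$ and $N_0=(T_0+2)^2$.
\item Take an integer $J\geq2$ with $N_0(14(T_0+1)/\epsilon)^{J-1}/(J-1)!\leq\frac1{20}$. Set $M=J(\gamma^{-2}+2N_0)$.
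\item Take $\xi$ small in terms of the above. Set $T_1=\xi^{-2}$, $N_1=(T_1+2)^2$ and $C_1=(T_1+1)/\xi+2N_1/\gamma$.
\item Take $\eta$ small in terms of the above, let $T$ be given by Lemma~\ref{lem:cover}, and take $k$ large.
\end{itemize}

From the bicliques of Lemma~\ref{lem:cover}, discard those containing more than $\xi k$ vertices of excess greater than $T_1$. Each discarded biclique has total excess more than $k/\xi$ and size less than $k$. So the remaining family $\K$ covers all but $2s\xi n$ vertices.

We run a process that shrinks $\K$ and enlarges a set $Z$, initially empty. At any time, $U$ denotes the union of $\K$; it stays disjoint from $Z$. The vertices outside $U\cup Z$ are {\bf free}. For $u$ free, let $t(u)=a(u,U)$. For $v\in K\in\K$, let $b(v)=a(v,Z)$ and $g(v)=a(v,U\setminus K)$. Finally, let
\[ K^\circ=\{v\in K\mid g(v)\leq\ex(v)\leq T_1\}. \]
We apply the following rules as long as possible.
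\begin{itemize}
\item[(R1)] If a free vertex $u$ has $p\,t(u)\leq\ex(u)+M$, add it to $Z$.
\item[(R2)] If $K\in\K$ has $|K\setminus K^\circ|\leq2\xi k$, and some set $S$ of free vertices satisfies
\begin{equation}\label{eq:R2}
\sum_{v\in K^\circ}\big(\ex(v)-p\,g(v)+p\,b(v)\big)+\sum_{u\in S}\big(\ex(u)-p\,a(u,U\setminus K)\big)\geq\tau|K^\circ|,
\end{equation}
remove $K$ from $\K$ and add $K^\circ\cup S$ to $Z$. The vertices of $K\setminus K^\circ$ become free.
\end{itemize}

\begin{claim}
When the process stops, $\K$ is not empty.
\end{claim}
\begin{proofclaim}
Let $Z^\circ$ be the set of vertices that entered $Z$ as members of some $K^\circ$. The quantity
\[ \sum_{u\in Z}\ex(u)-p\,a(Z,U)+M|Z\setminus Z^\circ|-\tau|Z^\circ| \]
is initially $0$, and neither rule decreases it. If $\K$ becomes empty, then $|Z^\circ|\geq(1-3s\xi)n$. Thus $\sum_u\ex(u)\geq\tau n-3s\xi(\tau+M)n>\frac{2s}3n$, a contradiction.
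\end{proofclaim}

From now on, all notation refers to the final state. We will contradict Lemma~\ref{lem:delete} with $Y=V\setminus Z$. Since (R1) does not apply, every free vertex $u$ satisfies
\begin{equation}\label{eq:free}
\ex(u)+M<\tfrac25t(u),\qquad\text{and hence}\qquad\ex(u)<\tfrac43q,\quad d(u)<\tfrac{10}3q.
\end{equation}
For $K\in\K$, let $K^+$ consist of $K$ and the free vertices joined by digons to at least $(1-\gamma)k$ vertices of $K$. By~\eqref{eq:free}, the sets $K^+$ are disjoint. Moreover,
\begin{equation}\label{eq:out}
a(u,V\setminus (K\cup\{u\}))\leq\ex(u)+2\gamma k\ \text{ for }u\in K^+,\qquad a(v,V\setminus K)\leq3\eta k\ \text{ for }v\in K.
\end{equation}
For $v\in K$, let $f(v)=a(v,V\setminus(Z\cup K^+))$, and note that $f(v)\geq g(v)$.

Say that $K$ has {\bf type I} if at least $\xi k$ of its vertices satisfy $\ex(v)\leq T_1$ and $g(v)>\ex(v)$. These vertices are its {\bf candidates}. Otherwise $K$ has {\bf type II}, and then $|K\setminus K^\circ|\leq2\xi k$. A loose pair $\{x,y\}$ is {\bf cheap} if $\ex(x)+\ex(y)\leq2(1-\epsilon)q$.

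\begin{claim}\label{cl:II}
Let $K$ have type II. Then $\sum_{v\in K^\circ}b(v)\leq3\tau k$, and at least $(1-\epsilon)k$ vertices of $K$ have excess at most $T_0$. Furthermore, for some $\mu\leq T_0$, there are $\mu$ disjoint cheap pairs in $K^+$ and at least $\epsilon k$ vertices $v\in K$ such that $v$ is joined by digons to all paired vertices, $\ex(v)\leq T_0$, and $2\mu+f(v)>\ex(v)$.
\end{claim}
\begin{proofclaim}
Inequality~\eqref{eq:R2} fails for $S=\emptyset$, and $g\leq\ex$ on $K^\circ$. As $1-p>p>\frac13$, this gives $\sum_{v\in K^\circ}(\ex(v)+b(v))\leq3\tau k$.

Choose disjoint cheap pairs in $K^+$ until there are $T_0$ of them or none can be added, and let $\mu$ be their number. Let $G$ be the set of vertices of $K^\circ$ that have excess at most $T_0$ and are joined by digons to all paired vertices. Then
\[ |G|\geq(1-\eta-2\xi-3\tau/T_0-2T_0\gamma)k\geq(1-\epsilon)k. \]
Suppose that the claim fails. Then a set $G'\subseteq G$ of at least $(1-2\epsilon)k$ vertices satisfies $2\mu+f(v)\leq\ex(v)$. In particular $\mu<T_0$, so no loose pair of unpaired vertices of $K^+$ is cheap. Each such pair therefore has an end of excess more than $(1-\epsilon)q$.

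Let $X$ be a minimal set of unpaired vertices of $K^+$, all of excess more than $(1-\epsilon)q$, that meets all these loose pairs. Removing $X$ and the paired vertices from $K^+$ leaves a biclique, so $|K^+|\leq k-s+2\mu+|X|$. For $v\in G'$ we have
\[ 2q+\ex(v)\leq2(|K^+|-1)+f(v)+b(v), \]
and it follows that $b(v)+2\mu\geq2(s-|X|)$. With $j=\min(|X|,s)$, we get
\[ \ex(v)-p\,g(v)+p\,b(v)\geq2\mu+p\,b(v)\geq2p(s-j)\qquad\text{for }v\in G'. \]
The other vertices of $K^\circ$ contribute non-negative terms to~\eqref{eq:R2}.

If $j=0$, let $S=\emptyset$. If $|X|>s$, let $S$ consist of $s+1$ vertices of $X$. Otherwise, by minimality, some $x\in X$ forms a loose pair with an unpaired vertex $y\in K^+\setminus X$, and we let $S=X\cup\{y\}$. In the last two cases, $|S|=j+1$ and $\sum_{u\in S}\ex(u)\geq(j+1)(1-\epsilon)q$. All vertices of $S$ have excess more than $T$ (for $y$, use~\eqref{eq:free}), so they are free.

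The choice of $p$ gives $(1-p)(j+1)\geq2pj$ for $j\leq s$. By~\eqref{eq:out}, the left-hand side of~\eqref{eq:R2} is thus in all cases at least
\[ 2p(s-j)(1-2\epsilon)k+2pj(1-\epsilon)q-2\gamma k(s+1)\geq(1-3\epsilon)\,2ps\,k\geq\tau k. \]
So (R2) applies, a contradiction.
\end{proofclaim}

For each $K$ of type II, fix pairs as in Claim~\ref{cl:II}, and call the corresponding vertices $v$ its {\bf candidates}. Bicliques of type I have no pairs, and we set $\mu=0$ for them. Partition $V\setminus Z$ into {\bf units}: all these pairs, and singletons. A unit is {\bf attached} to $K$ if it is one of the pairs of $K$ or a singleton in $K$. The other units are free singletons. By~\eqref{eq:out}, a unit $A$ attached to $K$ satisfies
\begin{equation}\label{eq:unit}
a(A,V\setminus(K\cup A))\leq2(1-\epsilon)q+4\gamma k.
\end{equation}

For each candidate $v\in K$, fix a set $H_v$ of at most $\ex(v)+1$ neighbours of $v$, its {\bf targets}, such that
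\begin{equation}\label{eq:target}
2\mu+a(v,H_v)>\ex(v).
\end{equation}
We take $H_v\subseteq U\setminus K$ for type I, and $H_v\subseteq V\setminus(Z\cup K^+)$ for type II.

Each $K\in\K$ now makes the following random choices, independently of the other bicliques. It first picks a uniformly random set of candidates, its {\bf roots}: $T_1+1$ of them for type I, and $T_0+1$ for type II. It {\bf calls} every unit containing a target of one of its roots. Such units are disjoint from $K^+$. For each called unit $A$ in turn, it picks a {\bf mate} uniformly among the unpaired vertices $w\in K$, not picked before, that satisfy $a(w,A)\leq1$. For type II, we also require $b(w)\leq\gamma^{-2}$.

There are always at least $\gamma k/2$ possible mates. Indeed, at least $(\gamma-\eta)k$ vertices $w\in K$ satisfy $a(w,A)\leq1$. This follows from the definition of $K^+$ if $A$ is a free singleton, and from~\eqref{eq:unit} otherwise. By Claim~\ref{cl:II}, the remaining conditions exclude at most $2\xi k+3\tau\gamma^2k+2T_0+N_1$ vertices.

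Roots and mates are called {\bf selected}. A biclique has at most $N_1$ selected vertices, and its roots have at most $N_1$ targets. For type II, both numbers are at most $N_0$. Any given vertex is selected with probability at most $C_1/k$.

\begin{claim}\label{cl:choice}
The choices can be made so that:
\begin{enumerate}[label=(\roman*)]
\item selected vertices of different bicliques are non-adjacent;
\item each unit is called by at most one biclique of type I;
\item each unit is called by fewer than $J$ bicliques of type II;
\item each biclique contains at most $\xi k$ targets of roots;
\item each free vertex $z$ has at most $t(z)/10$ arcs to selected vertices of bicliques of type II.
\end{enumerate}
\end{claim}
\begin{proofclaim}
We apply Lemma~\ref{lem:resource} with one family of resources for each item. We check that, for a given $K$, each family contributes at most $\frac1{20}$ to the sum. We use~\eqref{eq:out} and the inequality $x^j/j!\leq(ex/j)^j$.

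(i) The resources are the arcs between different bicliques, and a biclique uses an arc if it selects one of its ends. Take $j_R=2$ and $m_R=2C_1/k$. At most $3\eta k^2$ such arcs meet $K$, so the contribution is at most $12\eta C_1^2$.

(ii) The resources are the units, used by the bicliques of type I that call them. Such a call requires a root adjacent to a vertex of the unit lying in another biclique. So we may take $m_R=6\eta C_1$ and $j_R=2$. The contribution is at most $12\eta C_1N_1$.

(iii) The resources are the units, used by the bicliques of type II that call them. A unit has at most $7k$ neighbours, and a vertex of such a biclique is a root with probability at most $(T_0+1)/(\epsilon k)$. Take $m_R=7(T_0+1)/\epsilon$ and $j_R=J$. The contribution is at most $\frac1{20}$ by the choice of $J$.

(iv) The resources are the bicliques, and $K$ uses $K'$ if a root of $K$ has a target in $K'$. Take $m_R=3\eta C_1k$ and $j_R=\lceil\xi k/N_1\rceil$. The contribution is at most $N_12^{-(j_R-1)}$.

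(v) The resources are the free vertices $z$, used by the bicliques of type II that select a neighbour of $z$. Take $m_z=C_1t(z)/k$ and $j_z=\lceil t(z)/(20N_0)\rceil$. By~\eqref{eq:free}, $j_z\geq3$, so $j_z-1\geq t(z)/(30N_0)$. As $K$ uses at most $3kN_0$ of these resources, the contribution is at most $3kN_0(60eN_0C_1/k)^2$.
\end{proofclaim}

Selected vertices are unpaired, and by (i) they are not targets of roots. So their own units are not called. Move each mate into the unit for which it was picked. The resulting non-empty sets are our {\bf classes}, and they partition $V\setminus Z$. A class contains at most $J$ mates, by (ii) and (iii). These mates are pairwise non-adjacent by (i), and each has at most one arc to the unit. Hence every class is acyclic. We contract the classes and delete them in four steps.

\medskip\noindent{\bf Step 1: the roots.}
Let $v$ be a root of $K$. Each pair of $K$ lowers the degree of $v$ by at least $2$ in the contraction. Each unit $A$ containing a target of $v$ is merged with a mate in $K$, which is joined to $v$ by a digon. This lowers the degree of $v$ by at least $a(v,A)$. By~\eqref{eq:target}, $v$ has degree less than $2q$. We delete all roots.

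\medskip\noindent{\bf Step 2: the ordinary vertices.}
A vertex of $K$ is {\bf ordinary} if it is not paired, not a mate, and not a target of a root. It then forms a class on its own. By (iv), all but $2\xi k$ vertices of $K$ are ordinary. First delete the ordinary vertices of $K$ whose excess is smaller than the number of roots of $K$; they have degree less than $2q$ after Step~1. There are at least $k/2$ of them, by the initial discarding for type I and by Claim~\ref{cl:II} for type II. The other ordinary vertices have excess at most $T$, so they can now be deleted as well.

\medskip\noindent{\bf Step 3: the classes of attached units.}
At most $2\xi k$ vertices remain in each biclique. By~\eqref{eq:out} and~\eqref{eq:unit}, each of these classes has degree at most
\[ 2(1-\epsilon)q+4\gamma k+8\xi k+J(3\eta k+4\xi k)<2q. \]
We delete them all.

\medskip\noindent{\bf Step 4: the classes of free singletons.}
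Only bicliques of type II call free singletons, so all remaining vertices of $U$ are mates in bicliques of type II. Suppose that the classes not yet deleted are those of a non-empty set $F$ of free vertices. A vertex $z\in F$ has at most $d(z)-t(z)$ arcs to vertices outside $U$, and at most $t(z)/10$ arcs to mates, by (v). A mate has at most $\gamma^{-2}$ arcs to $Z$, at most $2N_0$ arcs to other mates, and its other remaining arcs go to $F$. By (v) again, the arcs of this last kind number at most $\sum_{z\in F}t(z)/10$ in total. So the degrees of the remaining classes sum to at most
\[ \sum_{z\in F}\Big(2q+\ex(z)-t(z)+\frac{t(z)}5+J(\gamma^{-2}+2N_0)\Big)<2q|F|, \]
by~\eqref{eq:free} and the choice of $M$. Hence one of them can be deleted, and we repeat.

\medskip

All classes have been deleted, which contradicts Lemma~\ref{lem:delete}. This proves Theorem~\ref{thm:large}.\qed

\section{Upper bounds}\label{sec:upper}

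We recall the construction of~\cite[Section~4.2]{ABHR} and~\cite[Section~4]{HPR}. Let $k\geq3$, and let $\vec G$ be a $(k-1)$-dicritical oriented graph. Take a tournament on $k$ vertices. For each of its arcs $xy$, add a copy of $\vec G$, with all arcs from $y$ to the copy and from the copy to $x$. The resulting oriented graph is $k$-dicritical.

\begin{proposition}
Let $\lambda_k=\liminf_{n\to\infty}o_k(n)/n$. The sequence $2k-\lambda_k$ is non-decreasing and converges to a finite limit, which is at least $\frac72$.
\end{proposition}
\begin{proof}
If $\vec G$ has $n$ vertices and $m$ arcs, the construction has more than $\binom k2n$ vertices and exactly $\binom k2(m+2n+1)$ arcs. Hence $\lambda_k\leq\lambda_{k-1}+2$. Theorem~\ref{thm:small} bounds $2k-\lambda_k$ from above, and $\lambda_3\leq\frac52$ by~\cite{ABHR}.
\end{proof}

Starting from a directed triangle, and listing the tournament first at each step, the construction gives a $k$-dicritical oriented graph in which every vertex has at most $2(k-1)$ arcs to earlier vertices. Its maximum average degree is less than $4(k-1)$. So Corollary~\ref{cor:mad} is optimal for oriented graphs up to the additive constant.

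Finally, join a biclique of size $k-2s$ and $s$ directed triangles by all possible digons between distinct parts. The result is $k$-dicritical~\cite{BBSS}, and its largest biclique has size $k-s$. It has $n=k+s$ vertices and fewer than $(k-1+s)n$ arcs. The linear dependence on $s$ in Theorem~\ref{thm:large} is therefore of the right order.

\end{document}
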